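\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}

\title[Self-expanders beyond the entropy of the cylinder]{Topological uniqueness for self-expanders beyond the entropy of the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
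We show that the self-expanders asymptotic to a regular cone in $\Real^{n+1}$, $2\leq n\leq 6$, lie in a single isotopy class whenever the entropy of the cone is less than $\lambda[\Sph^{n-1}\times\Real]+\delta_n$, where $\delta_n>0$ depends only on $n$. Thus the entropy of the cylinder, which is the bound in a theorem of Bernstein and Wang, is not the threshold for topological uniqueness. Combined with the recently announced solution of the Solomon--Yau conjecture, the argument gives the same result in every dimension.
\end{abstract}

\maketitle

\section{Introduction} \label{IntroSec}
Let $n\geq 2$. A smooth properly embedded hypersurface $\Sigma\subset\Real^{n+1}$ is called a \emph{self-expander} when the normal vector field
$$
\EE_\Sigma=\mathbf{H}_\Sigma-\tfrac12\xx^\perp=-\left(H_\Sigma+\tfrac12\xx\cdot\nn_\Sigma\right)\nn_\Sigma
$$
vanishes identically, or equivalently when $t\mapsto\sqrt{t}\,\Sigma$ is a mean curvature flow. A cone $\cC$ with vertex at the origin is \emph{$C^k$-regular} if its link $\cC\cap\Sph^n$ is a closed, embedded, possibly disconnected $C^k$ hypersurface of $\Sph^n$. We call $\Sigma$ \emph{$C^k$-asymptotically conical}, with cone $\cC$, if $\rho\Sigma$ converges to such a cone with multiplicity one in $C^k_{loc}(\Real^{n+1}\setminus\set{0})$ as $\rho\to0^+$. The self-expanders with cone $\cC$ are the self-similar ways in which the flow can resolve the singularity of $\cC$.

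The \emph{entropy} of Colding and Minicozzi \cite{CM} is
$$
\lambda[\Sigma]=\sup_{x\in\Real^{n+1},\,t>0}F_{x,t}[\Sigma],\quad\mbox{where}\quad F_{x,t}[\Sigma]=(4\pi t)^{-\frac n2}\int_\Sigma e^{-\frac{|\xx-x|^2}{4t}}\,d\mathcal{H}^n.
$$
It does not increase along the flow \cite{Huisken}. Write $\lambda_j=\lambda[\Sph^j\times\Real^{n-j}]$, which does not depend on $n$, and put $\lambda_0=2$. Stone \cite{Stone} showed that
$$
\lambda_0>\lambda_1>\tfrac32>\lambda_2>\lambda_3>\cdots>\sqrt2.
$$

A cone may have self-expanders of different topological types \cite{AIC,BWDegree}. Bernstein and Wang \cite[Theorem 1.1]{BW} proved that this does not happen if $2\leq n\leq6$ and $\lambda[\cC]<\lambda_{n-1}$: all self-expanders with cone $\cC$ are then isotopic. Yao \cite{Yao} later showed that the self-expander is unique if $\lambda[\cC]$ is sufficiently close to $1$; see also \cite{Doan} on cones of small entropy. The number $\lambda_{n-1}$ is the density of a neck pinch, and so is the natural limit of the method of \cite{BW}, in which the isotopies are smooth flows. To our knowledge, no isotopy theorem for general cones has been available at or above this value. Our main result is that topological uniqueness persists for a definite distance beyond it.

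\begin{thm} \label{MainThm}
For $2\leq n\leq 6$ there is a $\delta_n>0$ with the following property. Let $k\geq2$ and let $\cC\subset\Real^{n+1}$ be a $C^k$-regular cone with
$$
\lambda[\cC]<\lambda[\Sph^{n-1}\times\Real]+\delta_n.
$$
Then any two $C^k$-asymptotically conical self-expanders with cone $\cC$ are $C^k$ a.c.-isotopic with fixed cone.
\end{thm}

The notion of isotopy is that of \cite{BW} and is recalled in Section \ref{IsotopySubsec}. The constant $\delta_n$ does not depend on the geometry or topology of the link. It comes from compactness arguments for weak flows, and we do not obtain a numerical value for it. Theorem \ref{MainThm} also removes a loss of regularity in \cite{BW}, where $C^{k+1}$ data are needed for a $C^k$ isotopy. In particular, $C^2$-regular cones are allowed.

When $n\geq7$, stable self-expanders may be singular. As in \cite{BW}, let $\Lambda_n$ be the smaller of $2$ and the infimum of the entropies of the non-flat regular minimal cones in $\Real^{l+1}$, $3\leq l\leq n$. For $0\leq\delta\leq\bar\delta=\frac12(\lambda_{n-2}-\lambda_{n-1})$ set
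$$
\Lambda_n^\delta=\begin{cases}\lambda_{n-1}+\delta & \mbox{if } 2\leq n\leq 6,\\ \min\set{\lambda_{n-1}+\delta,\Lambda_n} & \mbox{if } n\geq7.\end{cases}
$$
The hypothesis of \cite[Theorem 1.2]{BW} is $\lambda[\cC]<\Lambda_n^0$. We prove the following, which contains Theorem \ref{MainThm}.

\begin{thm} \label{AuxThm}
For every $n\geq2$ there is a $\delta_n\in(0,\bar\delta]$ so that the conclusion of Theorem \ref{MainThm} holds for all $k\geq2$ and all $C^k$-regular cones $\cC\subset\Real^{n+1}$ with $\lambda[\cC]<\Lambda_n^{\delta_n}$.
\end{thm}

We give two consequences. The first relies on the recent preprint \cite{OpenAI}, which is used nowhere else in this paper. Its main theorem is the Solomon--Yau conjecture: for $m\geq2$, a closed connected minimal hypersurface of $\Sph^{m+1}$ that is not totally geodesic has at least the volume of the smallest minimal Clifford product $\Sph^p\times\Sph^q$, $p+q=m$. That theorem removes $\Lambda_n$ from the result of \cite{BW}, and it does the same for ours.

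\begin{cor} \label{AllDimCor}
Given the main theorem of \cite{OpenAI}, Theorem \ref{MainThm} holds for all $n\geq2$.
\end{cor}

\begin{proof}
The product of the spheres $\Sph^p$ and $\Sph^q$ of radii $\sqrt{2p}$ and $\sqrt{2q}$ is a minimal Clifford product in the sphere of radius $\sqrt{2m}$, and its $m$-dimensional Gaussian area is $\lambda_p\lambda_q$. An equator of that sphere has Gaussian area $\lambda_m$. Hence the cone over the product has density $\lambda_p\lambda_q/\lambda_m>\lambda_p\geq\lambda_{m-1}$. The entropy of a cone is at least its density, so \cite{OpenAI} gives $\Lambda_n\geq\lambda_{n-2}$. Thus $\Lambda_n^{\delta_n}=\lambda_{n-1}+\delta_n$.
\end{proof}

The second is an entropy gap. Its analogue for self-shrinkers is false, since the cylinder has two ends.

\begin{cor} \label{EndsCor}
Let $\Gamma$ be a $C^2$-asymptotically conical self-expander whose cone $\cC$ is $C^3$-regular. If some component of $\Gamma$ has more than one end, then $\lambda[\cC]\geq\Lambda_n^{\delta_n}$.
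\end{cor}

\begin{proof}
We argue as in \cite[Corollary 1.3]{BW}. Suppose $\lambda[\cC]<\Lambda_n^{\delta_n}$. By \cite[Theorem 4.1]{BW}, the cone over each component of the link has a self-expander. The sum of these has entropy at most $\lambda[\cC]<2$, so they are disjoint. Their union is a self-expander with cone $\cC$ whose components have one end each, and by Theorem \ref{AuxThm} it is diffeomorphic to $\Gamma$.
\end{proof}

\begin{rem}
The cone over the Clifford torus has entropy $\pi/2$ and has a self-expander on each of its two sides \cite{Ding}. The two are not isotopic with fixed cone, since different curves on the link bound in them. So the optimal entropy bound in $\Real^4$ is strictly greater than $\lambda_2=4/e\approx1.47$ and at most $\pi/2\approx1.57$.
\end{rem}

The overall plan of the proof is that of \cite{BW}. One passes to a generic cone, orders its stable self-expanders, finds a mountain pass between adjacent ones, and flows monotonically away from it. Above $\lambda_{n-1}$ the entropy no longer prevents these flows from pinching, and we do not claim that they are smooth. We use instead the weak flows of Bernstein, Chen and Wang \cite{BCW}, and show that their singularities are topologically harmless.

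The new observation is that the cone determines where a neck can pinch. If a flow coming out of $\cC$ has a neck singularity and $\lambda[\cC]$ is close to $\lambda_{n-1}$, then by the rigidity theorem of Colding, Ilmanen and Minicozzi \cite{CIM} a part of $\cC$ is weakly close to a cylinder. By dilation invariance, that part is a thin tube about a ray. After rescaling, every time slice of the flow then contains a tube about the same ray, which ends inside a fixed bounded region. Whatever happens in these regions can be cut out and replaced by standard caps, and a sliding argument shows that on a self-expander this replacement is an isotopy. Capping necks is an idea taken from mean curvature flow with surgery \cite{HS}, though we never restart the flow. An entropy gap above the cylinder for self-shrinkers in $\Real^3$ was found, by other means, in \cite{BWDuke}.

Section \ref{NotationSec} fixes notation and states the results we quote. In Section \ref{NeckSec} we locate the neck singularities, and in Section \ref{TipSec} we study the tubes and their caps. Section \ref{FlowSec} shows that the weak flows preserve the isotopy class. We apply this in Section \ref{GenericSec} to pass to a generic cone and in Section \ref{UnstableSec} to deform unstable self-expanders. The proof is completed in Section \ref{ProofSec}.

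\section{Background and notation} \label{NotationSec}

\subsection{Basic notions}
Hypersurfaces are properly embedded and, unless we say otherwise, smooth. We write $r=|\xx|$, and $B_R$ is the open ball of radius $R$ about the origin. A hypersurface or cone is identified with its $n$-dimensional area measure. The notation $F_{x,t}$, $\lambda$ and $\rho\Sigma-p$ extends to Radon measures in the usual way. The Radon measures of entropy at most $2$ form a compact metrizable space under weak convergence, and we fix a metric $d$ on it.

If $\Psi\colon\Real^{n+1}\to\Real^{n+1}$ differs from the identity by an $\epsilon$-Lipschitz map, $\epsilon<1$, then $\Psi$ is a homeomorphism and the area formula gives
\begin{equation} \label{BiLipEqn}
F_{\Psi(x),t}[\Psi(\Sigma)]\leq\left(\frac{1+\epsilon}{1-\epsilon}\right)^nF_{x,\,t(1-\epsilon)^{-2}}[\Sigma].
\end{equation}
In particular, the entropy of a regular cone is continuous under $C^1$ perturbations of the link.

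\subsection{Isotopy} \label{IsotopySubsec}
For a map $\ff$ defined on a hypersurface let
$$
\Vert\ff\Vert_k=\sum_{j=0}^k\sup\,(1+r)^{j-1}|\nabla^j\ff|.
$$
Two $C^k$-asymptotically conical hypersurfaces $\Sigma_0,\Sigma_1$ are \emph{$C^k$ a.c.-isotopic with fixed cone} if there are embeddings $\ff_\tau\colon\Sigma_0\to\Real^{n+1}$, $\tau\in[0,1]$, continuous in $\tau$ for the norm $\Vert\cdot\Vert_k$, with $\ff_0=\xx$, $\ff_1(\Sigma_0)=\Sigma_1$ and $|\nabla^j(\ff_\tau-\xx)|=o(r^{1-j})$ at infinity for $j\leq k$. Such a path satisfies the definition in \cite[Section 2.7]{BW}.

It is easier to work with a coarser relation. A \emph{collar} for a $C^k$-regular cone $\cC$ is a smooth open embedding $\Phi\colon\sigma\times(-1,1)\to\Sph^n$, with $\sigma$ a closed $(n-1)$-manifold, so that the link of $\cC$ is $\set{\Phi(\theta,w(\theta))\colon\theta\in\sigma}$ for a $C^k$ function $w$. One obtains a collar by smoothing the link. A collar for $\cC$ is also one for all regular cones whose links are $C^1$ close to that of $\cC$. Given a collar, a set $N$ is \emph{graphical beyond $R$} if
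$$
N\setminus B_R=\set{r\Phi(\theta,v(r,\theta))\colon r\geq R,\ \theta\in\sigma}
$$
for a $C^1$ function $v$. We write $\Sigma_0\sim\Sigma_1$ if $\Sigma_0$ and $\Sigma_1$ are joined by a family of $C^1$ hypersurfaces that is continuous in $C^1_{loc}$ and whose members are graphical beyond a common radius.

\begin{lem} \label{IsotopyLem}
Let $\Sigma_0\sim\Sigma_1$ be smooth hypersurfaces, the relation being defined by a collar for $\cC$. Then they are diffeomorphic. If both are $C^k$-asymptotically conical with cone $\cC$, then they are $C^k$ a.c.-isotopic with fixed cone.
\end{lem}

\begin{proof}
Let $\Sigma_\tau$ be the family and $v_\tau$ the graph functions beyond $R$. Take a smooth cutoff $\chi(r)\in[0,1]$ that is $0$ for $r\leq2R$ and $1$ for $r\geq3R$. Replacing $v_\tau$ by $v_\tau'=(1-\chi)v_\tau+\chi v_0$ gives a family that is constant outside $B_{3R}$ and joins $\Sigma_0$ to a smooth hypersurface $\Sigma_1'$. By smooth approximation and isotopy extension \cite[Chapters 2 and 8]{Hirsch}, a smooth compactly supported ambient isotopy carries $\Sigma_0$ to $\Sigma_1'$. Next, the maps
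$$
r\Phi(\theta,v_1')\mapsto r\Phi(\theta,(1-\tau)v_1'+\tau v_1),
$$
extended by the identity in $B_{2R}$, form an isotopy from $\Sigma_1'$ to $\Sigma_1$. In the asymptotically conical case, $v_0(\rho\,\cdot,\cdot)$ and $v_1(\rho\,\cdot,\cdot)$ tend to $w$ in $C^k([1,2]\times\sigma)$ as $\rho\to\infty$. This gives the required continuity in $\Vert\cdot\Vert_k$ and behavior at infinity.
\end{proof}

\subsection{Self-expanders} \label{ExpanderSubsec}
Let $\Gamma$ be a $C^2$-asymptotically conical self-expander with cone $\cC$. It has no compact components, because $\Delta_\Gamma r^2>0$, and $\lambda[\Gamma]=\lambda[\cC]$ by \cite[Lemma 3.5]{BWProper}. We have $|A_\Gamma|=O(r^{-1})$ and hence $|\xx^\perp|=O(r^{-1})$. So the graph function of $\Gamma$ in a collar satisfies $\partial_rv=O(r^{-3})$, and
\begin{equation} \label{DecayEqn}
v(r,\theta)-w(\theta)=O(r^{-2}).
\end{equation}
The self-expander is \emph{stable} (\emph{strictly stable}) if the least eigenvalue of $-L_\Gamma$ on $L^2(e^{r^2/4}d\mathcal{H}^n)$ is non-negative (positive), where
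$$
L_\Gamma=\Delta_\Gamma+\tfrac12\xx\cdot\nabla_\Gamma+|A_\Gamma|^2-\tfrac12.
$$

Choose one of the two domains in $\Sph^n$ whose boundary is the link of $\cC$. Let $\Omega(\Gamma)$ be the open set with boundary $\Gamma$ that is asymptotic to the cone over this domain, and write $\Gamma\preceq\Gamma'$ if $\Omega(\Gamma)\subseteq\Omega(\Gamma')$; see \cite[Section 4]{BW}. The other choice of domain reverses the order.

Fix $\alpha\in(0,1)$. For a $C^{4,\alpha}$-regular cone $\cC$, let $\cE(\cC)$ be the set of $C^2$-asymptotically conical self-expanders with cone $\cC$. They are $C^4$-asymptotically conical by \cite[Proposition 3.3]{BWProper}. We call $\cC$ \emph{generic} if it is $C^{4,\alpha}$-regular and every stable element of $\cE(\cC)$ is strictly stable. None of the following results requires $\lambda[\cC]<\lambda_{n-1}$.

\begin{thm}[Bernstein--Wang] \label{BWThm}
Let $\cC$ be $C^{4,\alpha}$-regular, and suppose $n\leq6$ or $\lambda[\cC]<\Lambda_n$.
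\begin{enumerate}
\item The link of $\cC$ is a $C^{4,\alpha}$ limit of links of generic cones \cite[Corollary 7.3]{BW}.
\item $\cE(\cC)$ has a greatest element, and it is stable \cite[Theorem 4.1]{BW}.
\item If $\cC$ is generic, then $\cE(\cC)$ has finitely many stable elements \cite[Lemma 8.1]{BW}.
\item If $\Gamma_-\preceq\Gamma_+$ are distinct strictly stable elements of $\cE(\cC)$, then there is a $\Sigma\in\cE(\cC)\setminus\set{\Gamma_-,\Gamma_+}$ with $\Gamma_-\preceq\Sigma\preceq\Gamma_+$ \cite{BWMinMax}, \cite[Theorem B.1]{BW}.
\item If two elements of $\cE(\cC)$ are disjoint, then outside a compact set one is a normal graph over the other of height at least $c\,r^{-n-1}e^{-r^2/4}$, for some $c>0$ \cite[Proposition 6.3]{BW}.
\item If $S\in\cE(\cC)$ is connected and unstable, then there are $\kappa>0$ and $f>0$ with $L_Sf=\kappa f$ and $f=O(r^{-n-1}e^{-r^2/4})$ \cite[Proposition 3.2]{BWMinMax}.
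\end{enumerate}
\end{thm}

\subsection{Brakke flows} \label{BrakkeSubsec}
By a \emph{flow} we mean a unit-regular integral $n$-dimensional Brakke flow $\set{\mu_t}_{t\geq0}$ in $\Real^{n+1}$ with $\lambda[\mu_0]\leq\lambda_{n-1}+\bar\delta$. Note that this bound is less than $2$. A point of the space-time support is \emph{regular} if the flow is smooth with multiplicity one in a space-time neighborhood of it, and \emph{singular} otherwise. \emph{Unit-regular} means that points of Gaussian density one are regular. We write $M_t$ for the time slices of the space-time support, and
$$
N_t=t^{-1/2}M_t.
$$

Every sequence of flows has a subsequence that converges, at each $t\geq0$, to a flow \cite[7.1]{Ilmanen}, \cite[Theorem 4.2]{SW}. For $t>0$ the space-time supports converge as well, and the convergence is smooth near regular points of the limit \cite{WhiteReg}. A \emph{neck singularity} is a point at which some tangent flow is a shrinking $\Sph^{n-1}\times\Real$ of multiplicity one. A \emph{spherical singularity} is defined in the same way with $\Sph^n$.

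We need the following standard uniqueness property. The proof uses the squared distance function as in Ambrosio--Soner \cite{AS}.

\begin{lem} \label{UniqueLem}
Let $\set{S_t}_{t\in[0,T]}$ be a smooth mean curvature flow whose slices have tubular neighborhoods of a fixed width. If $\set{\mu_t}$ is a flow with $\mu_0=S_0$, then on $(0,T)$ it is the union of some, possibly none, of the components of $\set{S_t}$.
\end{lem}

\begin{proof}
Let $b(\cdot,t)$ be a signed distance function to $S_t$. Where $|b|$ is small we have $|D^2b|\leq c$, $D^2b\,\nabla b=0$ and $|\partial_tb-\Delta b|\leq c|b|$. For a hyperplane $P$ with unit normal $\nu$ this gives $|D^2b(\nu,\nu)|\leq c|P\nabla b|^2$. So, for $|b|$ small,
$$
(\partial_t-\tr_PD^2)b^2=2b(\partial_tb-\Delta b)+2bD^2b(\nu,\nu)-2|P\nabla b|^2\leq2cb^2.
$$
Let $\varphi=\zeta(b^2)$, where $\zeta$ is smooth, non-decreasing, the identity near $0$, and constant beyond a small positive number. Then $(\partial_t-\tr_PD^2)\varphi\leq c'\varphi$ everywhere and for all $P$. Huisken's monotonicity formula with the weight $e^{-c't}\varphi$ shows that $\varphi=0$ on the support of $\mu_t$. Thus $M_t\subseteq S_t$ for $0<t<T$.

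Every tangent flow at such a time is therefore a static hyperplane, and its multiplicity is one because the entropy is less than $2$. By unit-regularity, the support is open, as well as closed, in the space-time track of $\set{S_t}_{t\in(0,T)}$.
\end{proof}

\subsection{Expander mean-convex flows}
We use the following existence theorem.

\begin{thm}[{Bernstein--Chen--Wang \cite[Theorem 1.5 and Definition 1.1]{BCW}}] \label{BCWThm}
Let $K$ be a closed domain whose boundary is smooth and $C^3$-asymptotically conical with cone $\cC$. Suppose $\EE_{\partial K}$ is nowhere zero and points into $K$. Then there are closed sets $K(\tau)$, $\tau\geq0$, with $K(0)=K$ and $K(\tau')\subseteq\mathrm{int}\,K(\tau)$ for $\tau'>\tau$, so that:
\begin{enumerate}
\item $t\mapsto\sqrt{1+t}\,\partial K(\log(1+t))$ is a unit-regular Brakke flow.
\item Given $\epsilon>0$, there is a ball outside of which every $\partial K(\tau)$ is the normal graph over $\cC$ of a function $v$ with $\sum_{j\leq2}r^{j-1}|\nabla^jv|\leq\epsilon$.
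\item As $\tau\to\infty$, $\partial K(\tau)$ converges, smoothly away from a closed set of codimension $7$, to a stable, possibly singular, self-expander asymptotic to $\cC$.
\item If $n\leq6$, every tangent flow is a static hyperplane or a shrinking $\Sph^j\times\Real^{n-j}$.
\end{enumerate}
If $K'\subseteq\mathrm{int}\,K$ is a closed set whose boundary is a smooth self-expander asymptotic to a $C^3$-regular cone, then the sets can be chosen so that $K'\subseteq K(\tau)$ for all $\tau$.
\end{thm}

Call a hypersurface $\Sigma$ \emph{admissible} if it is $C^3$-asymptotically conical, has no compact components, and on each component $\EE_\Sigma$ vanishes either everywhere or nowhere. Let a component $S$ of the first kind evolve as $\sqrt{1+t}\,S$. For a component of the second kind, apply Theorem \ref{BCWThm} to the side into which $\EE_\Sigma$ points. We call the sum of these Brakke flows a \emph{monotone flow} of $\Sigma$.

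\begin{lem} \label{MonotoneLem}
Let $\Sigma$ be admissible, with cone $\cC$ and $\lambda[\Sigma]<\Lambda_n^{\bar\delta}$. A monotone flow of $\Sigma$ is a flow in the sense of Section \ref{BrakkeSubsec}, and:
\begin{enumerate}
\item In any collar for $\cC$, the sets $(1+t)^{-1/2}M_t$ are graphical beyond a common radius.
\item As $t\to\infty$, $N_t$ converges in $C^\infty_{loc}$ to a smooth $C^2$-asymptotically conical self-expander $\Sigma_\infty$ with cone $\cC$. The part of $\Sigma_\infty$ that comes from components of the second kind is stable.
\item Every singular point with $t>0$ is a neck singularity or a spherical singularity.
\end{enumerate}
\end{lem}

\begin{proof}
The sum has entropy less than $2$. So its summands have disjoint supports and it is unit-regular. Item (1) follows from Theorem \ref{BCWThm}(2).

When $n\geq7$, an integral varifold of entropy less than $\Lambda_n^{\bar\delta}$ that is stationary for one of the weights $e^{\pm r^2/4}$ is a smooth hypersurface of multiplicity one. Otherwise, dimension reduction \cite{WhiteStrata} and Allard's theorem would give a non-flat regular minimal cone of dimension $l\leq n$ and entropy less than $\min\set{\Lambda_n,\frac32}$. For $l=1$ such a cone has at least three rays and so density at least $\frac32$. For $l=2$ there is none, and for $l\geq3$ it contradicts the definition of $\Lambda_n$.

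Hence, in every dimension, the limits in Theorem \ref{BCWThm}(3) are smooth. By the entropy bound, the limits of the various components are disjoint and have multiplicity one. The convergence is then smooth by \cite{WhiteReg}, and (2) follows.

We claim that all tangent flows are hyperplanes or generalized cylinders. For $n\leq6$ this is Theorem \ref{BCWThm}(4). For $n\geq7$, a tangent flow is given by a smooth self-shrinker, and the blow-ups converge smoothly to it. Since the sets $\partial K(\tau)$ are pairwise disjoint, their normal velocity $\EE$ does not change direction on a connected regular region. The term $\xx^\perp/2$ disappears in the blow-up, so the mean curvature of the self-shrinker does not change sign, and the claim follows from \cite[Theorem 0.17]{CM}. As the entropy is less than $\lambda_{n-2}$, only $\Real^n$, $\Sph^{n-1}\times\Real$ and $\Sph^n$ occur, each with multiplicity one.
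\end{proof}

\section{Neck singularities of flows that start near a cone} \label{NeckSec}
For $p\neq0$ and $t<1$, let $Z_t^p$ be the cylinder of radius $\sqrt{2(n-1)(1-t)}$ about the line $\Real p$. We say that $p$ is an \emph{$\epsilon$-neck point} of a cone $\cC$ if
$$
|p|\geq\epsilon^{-1}\quad\mbox{and}\quad d(\cC-p,Z_0^p)<\epsilon.
$$
The goal of this section is to show that necks pinch only at such points.

\begin{prop} \label{NeckProp}
For every $\epsilon>0$ there is a $\delta=\delta(n,\epsilon)\in(0,\bar\delta]$ so that the following holds. Let $\set{\mu_t}$ be a flow with $\lambda[\mu_0]<\lambda_{n-1}+\delta$ that has a neck singularity at $(p,1)$. If $\cC$ is a $C^2$-regular cone with $\lambda[\cC]\leq2$ and $d(\mu_0-p,\cC-p)<\delta$, then $p$ is an $\epsilon$-neck point of $\cC$.
\end{prop}

The first step does not involve the cone. It is the argument used for \cite[Theorem 0.2]{CIM}, run backward in time.

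\begin{lem} \label{PinchLem}
For every $\eta>0$ there is a $\delta>0$ so that, if a flow with $\lambda[\mu_0]<\lambda_{n-1}+\delta$ has a neck singularity at $(0,1)$, then $d(\mu_0,Z_0^e)\leq\eta$ for some $e\in\Sph^n$.
\end{lem}

\begin{proof}
Write $F=F_{0,1}$. We use two facts about integral varifolds of entropy at most $2$. By \cite[Corollary 2.12]{CIM}, there is a $\kappa>0$ so that an $F$-stationary varifold within distance $\kappa$ of some $Z_0^e$ is itself such a cylinder. By \cite[Proposition 2.13]{CIM}, there is a $\delta>0$ so that, if $F$ drops by at most $\delta$ along a rescaled Brakke flow on a closed time interval of length one, then all its slices lie within $\eta$ of a single $F$-stationary varifold.

We may assume $2\eta<\kappa$. The rescaled flow $\nu_\tau=e^{\tau/2}\mu_{1-e^{-\tau}}$, $\tau\geq0$, satisfies $\lambda_{n-1}\leq F[\nu_\tau]<\lambda_{n-1}+\delta$ by the monotonicity formula. So, for each integer $j\geq0$, there is an $F$-stationary $\Upsilon_j$ with $d(\nu_\tau,\Upsilon_j)\leq\eta$ for $\tau\in[j,j+1]$. Some $\nu_\tau$ lies within $\eta$ of a cylinder, and hence some $\Upsilon_j$ is a cylinder. As $d(\Upsilon_{j-1},\Upsilon_j)\leq2\eta$, downward induction shows that $\Upsilon_0$ is one too.
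\end{proof}

\begin{proof}[Proof of Proposition \ref{NeckProp}]
Suppose there were counterexamples with $\delta_j\to0$, cones $\cC_j$ and points $p_j$. By Lemma \ref{PinchLem}, after passing to a subsequence, $\cC_j-p_j\to Z_0^e$ for some $e\in\Sph^n$. If a subsequence of the $p_j$ converged to a point $p$, then $Z_0^e+p$ would be invariant under dilations, which it is not. So $|p_j|\to\infty$, and we may assume $p_j/|p_j|\to e'$.

For fixed $h\in\Real$ and large $j$, the set $\cC_j-p_j$ is preserved by the similarity
$$
x\mapsto\left(1+\frac{h}{|p_j|}\right)x+h\frac{p_j}{|p_j|}.
$$
These maps converge to translation by $he'$, which therefore preserves $Z_0^e$. Hence $e'=\pm e$ and $Z_0^{p_j}\to Z_0^e$. Thus $p_j$ is an $\epsilon$-neck point of $\cC_j$ for large $j$, a contradiction.
\end{proof}

\section{Tips and their caps} \label{TipSec}
Set $\varrho=\sqrt{2(n-1)}$. Given $p\neq0$, we use coordinates $(s,y)$ on the half-space $\set{x\cdot p>0}$ defined by
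$$
x=s(p+\varrho y),\qquad s>0,\quad y\perp p,
$$
and we write $\omega=y/|y|\in\Sph^{n-1}$. Dilations about the origin act on $s$ and fix $y$. Define the compact sets
\begin{align*}
U_p&=\set{\tfrac15\leq s\leq5,\ |y|\leq50},\\
V_p&=\set{\tfrac12\leq s\leq2,\ |y|\leq2},\\
Q_p&=\set{0.9\leq s\leq1.1,\ |y|\leq\tfrac12}.
\end{align*}
Each contains the next in its interior.

\begin{defn} \label{TipDefn}
A closed set $N$ has a \emph{tip at $p$} if:
\begin{enumerate}
\item $N\cap U_p\cap\set{s\leq1.1}\subseteq Q_p$;
\item $N\cap U_p\cap\set{s\geq1.1}$ is a tube $\set{|y|^2=u(s,\omega)}$, where $u$ is smooth on $[1.1,5]\times\Sph^{n-1}$ and $|u-(1-s^{-2})|<\frac1{100}$;
\item the mean curvature vector of this tube is nowhere zero and points into $\set{|y|^2<u}$.
\end{enumerate}
If $N$ is also a smooth hypersurface, then $N\cap V_p$ is a compact manifold with boundary $N\cap V_p\cap\set{s=2}$. In this case the tip is \emph{graphical} if the projection $(s,y)\mapsto y$ restricts to a smooth embedding of $N\cap V_p$.
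\end{defn}

Nothing is assumed about a general tip inside $Q_p$. The two main results of this section say that neck points produce tips, and that the tips of self-expanders are graphical.

\begin{prop} \label{TipProp}
There is an $\epsilon_0=\epsilon_0(n)\in(0,\frac1{40\varrho})$ so that the following holds. Let $p\neq0$, $T>0$, and let $\set{\mu_t}$ be a flow with
$$
d(\rho\mu_0-p,Z_0^p)<2\epsilon_0\quad\mbox{for all }0<\rho\leq5T^{-1/2}.
$$
Then one of the following is true:
\begin{enumerate}
\item[(a)] For all $t\geq T$, $N_t\cap U_p=\emptyset$.
\item[(b)] For all $t\geq T$, $N_t$ has a tip at $p$, and $(\sqrt{t}\,x,t)$ is a regular point for every $x\in N_t\cap U_p\setminus Q_p$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{UniqueLem}, a flow that starts at $Z_0^p$ either vanishes for all $t>0$ or equals $Z_t^p$ for $0<t<1$. In the second case it vanishes for $t>1$, by the monotonicity formula. Let $W=\bar{B}_{100\varrho}\times[\frac1{25},25]$ and fix a small $\eta=\eta(n)>0$. By compactness of the space of flows and of the set of axes, if $\epsilon_0$ is small, then every flow whose initial measure is within $2\epsilon_0$ of $Z_0^p$ satisfies exactly one of the following:
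\begin{enumerate}
\item[(A)] Its space-time support misses $W$.
\item[(B)] Within $W$, its support lies in the $\eta$-neighborhood of the space-time track of $Z^p$, and for $t\leq0.9$ it is regular and is a normal graph over $Z_t^p$ of $C^2$ norm at most $\eta$.
\end{enumerate}

Apply this to the flows $\mu^\rho_t=\rho\mu_{t/\rho^2}-p$ for $0<\rho\leq5T^{-1/2}$. The set of $\rho$ for which (A) holds is open, as $W$ is compact. In case (B) the support meets the interior of $W$, so the complementary set is open too. Hence the same alternative holds for all these $\rho$.

Given $t\geq T$ and $s\in[\frac15,5]$, take $\rho=s^{-1}t^{-1/2}$. The slice of the support of $\mu^\rho$ at time $s^{-2}$ is $s^{-1}N_t-p$, and its intersection with the hyperplane $p^\perp$ is
$$
\set{\varrho y\colon(s,y)\in N_t}.
$$
So (A) gives (a). Suppose (B) holds, and consider the part of this cross-section where $|y|\leq50$. If $\eta$ is small, it is empty for $s\leq0.9$. It lies in $\set{|y|\leq\frac12}$ for $s\leq1.1$, because $1-1.1^{-2}<\frac14$. For $s\geq1.1$ we have $s^{-2}<0.9$, so it consists of regular points and is a small graph over the sphere $|y|^2=1-s^{-2}$. Along it, the direction $\omega$ is almost normal to $N_t$, and the mean curvature vector of $N_t$ is nonzero and almost points along $-\omega$. The implicit function theorem shows that $u$ is smooth, and (b) follows.
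\end{proof}

\begin{prop} \label{GraphicalProp}
If a self-expander $\Gamma$ has a tip at $p$, then the tip is graphical.
\end{prop}

\begin{proof}
Let $P=\Gamma\cap V_p$. The position vector is $\xx=s\,\partial_s$, and $\xx^\perp=2\mathbf{H}_\Gamma$ points into the tube. Hence
\begin{equation} \label{MonotoneTubeEqn}
\partial_su>0.
\end{equation}

We claim that $P\cap\kappa P=\emptyset$ for all $\kappa>1$. Equivalently, the compact mean curvature flows with boundary $\sqrt{t}\,P$ and $\sqrt{t+1}\,P$ are disjoint for all $t>0$. They are disjoint for small $t$. Suppose they first meet at time $t_*$, let $\kappa=\sqrt{1+1/t_*}$, and let $(s,y)\in P\cap\kappa P$. This point is not on $\kappa\,\partial P$, where $s=2\kappa>2$. Suppose it is on $\partial P$. Then $|y|^2=u(2,\omega)>\frac14$, so the point $(2/\kappa,y)$ of $P$ is not in $Q_p$ and must lie on the tube. This gives $u(2/\kappa,\omega)=u(2,\omega)$, contrary to \eqref{MonotoneTubeEqn}. So the first contact is interior to both flows. This is impossible by the strong maximum principle, and the claim follows. Thus the projection $(s,y)\mapsto y$ is injective on $P$.

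By the claim, near an interior point of $P$ the hypersurfaces $\sqrt{t}\,P$ with $t$ close to $1$ are pairwise disjoint graphs. So $H_\Gamma$ does not change sign near that point. As $L_\Gamma H_\Gamma=-H_\Gamma$, the strong maximum principle shows that the zero set of $H_\Gamma$ is open, as well as closed, in the interior of $P$. Now $H_\Gamma\neq0$ near $\partial P$, and every component of $P$ meets $\partial P$ because $\Gamma$ has no compact components. Therefore $\xx^\perp=2\mathbf{H}_\Gamma$ is nowhere zero on $P$. That is, $\partial_s$ is transverse to $P$ and the projection is an immersion.
\end{proof}

Fix a smooth non-decreasing function $\chi(s)$ that is $0$ for $s\leq1.2$ and $1$ for $s\geq1.5$. If $N$ has a tip at $p$, we \emph{cap} it by replacing $N\cap V_p$ with
$$
\set{1\leq s\leq2,\ |y|^2=\hat{u}(s,\omega)},\quad\mbox{where }\hat{u}=\chi u+(1-\chi)\frac{s-1}2.
$$
The resulting set $\hat{N}$ is a smooth hypersurface near $V_p$, since $\hat{u}>0$ for $s>1$, $\hat{u}=u$ near $s=2$, and near $s=1$ the cap is the paraboloid $s=1+2|y|^2$. The cap depends only on the restriction of $u$ to $[1.2,2]\times\Sph^{n-1}$, and does so continuously.

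\begin{lem} \label{CapLem}
If a hypersurface $N$ has a graphical tip at $p$, then it is joined to $\hat{N}$ by a smooth isotopy supported in $V_p$.
\end{lem}

\begin{proof}
The projection of $N\cap V_p$ is a compact domain in $p^\perp$ with boundary $\set{|y|^2=u(2,\omega)}$, and so equals $D=\set{|y|^2\leq u(2,\omega)}$. Thus $N\cap V_p$ is a smooth graph $s=h(y)$ over $D$. On $[1.1,2]\times\Sph^{n-1}$ the derivative $\partial_su$ does not vanish, and it is positive because $u(2,\cdot)>u(1.1,\cdot)$. On the support of $\chi'$ we have $u>0.29>\frac12(s-1)$. So
$$
\partial_s\hat{u}=\chi\,\partial_su+\tfrac12(1-\chi)+\chi'\left(u-\tfrac12(s-1)\right)>0.
$$
Hence $\hat{N}\cap V_p$ is also a smooth graph $s=\hat{h}(y)$ over $D$, and $\hat{h}=h$ near $\partial D$. The graphs of $(1-\tau)h+\tau\hat{h}$ lie in $V_p$ and give the isotopy.
\end{proof}

The last lemma will allow us to work with disjoint tips.

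\begin{lem} \label{OverlapLem}
If $|p|\geq40\varrho$ and $V_p\cap V_q\neq\emptyset$, then $q\in U_p$.
\end{lem}

\begin{proof}
A common point gives $q=\kappa(p+\varrho y)-\varrho y'$ with $\kappa\in[\frac14,4]$, $y\perp p$ and $|y|,|y'|\leq2$. So the coordinates $(s_q,y_q)$ of $q$ relative to $p$ satisfy $|s_q-\kappa|\leq2\varrho/|p|\leq\frac1{20}$ and $s_q|y_q|\leq10$. Hence $\frac15\leq s_q\leq5$ and $|y_q|\leq50$.
\end{proof}

\section{Expander mean-convex flow through neck singularities} \label{FlowSec}
Let $\epsilon_0$ be given by Proposition \ref{TipProp}. For the rest of the paper, set
$$
\delta_n=\delta(n,\epsilon_0),
$$
where the right side is given by Proposition \ref{NeckProp}. The next result takes the place of \cite[Proposition 5.1]{BW}.

\begin{prop} \label{FlowProp}
Let $\Gamma$ be a $C^2$-asymptotically conical self-expander whose cone $\cC$ satisfies $\lambda[\cC]<\Lambda_n^{\delta_n}$, and fix a collar for $\cC$. Let $\Sigma^i=\ff_i(\Gamma)$ be admissible hypersurfaces, where the $\ff_i$ are $C^1$ maps with $\Vert\ff_i-\xx\Vert_1\to0$. Choose a monotone flow $\set{\mu_t^i}$ of each $\Sigma^i$. Then, for all large $i$,
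$$
\lambda[\Sigma^i]<\Lambda_n^{\delta_n}\quad\mbox{and}\quad\Gamma\sim\Sigma^i_\infty.
$$
\end{prop}

We first show that the flows are smooth far from the origin, and everywhere for a long time.

\begin{lem} \label{EarlyLem}
In the situation of Proposition \ref{FlowProp}:
\begin{enumerate}
\item $\limsup_i\lambda[\Sigma^i]\leq\lambda[\cC]$, and $\rho\Sigma^i\to\cC$ weakly as $(\rho,i)\to(0,\infty)$.
\item There is an $R_0$ so that, for large $i$, each singular point $(x,t)$ of $\mu^i$ with $t>0$ has $|x|\leq R_0\sqrt{t}$.
\item Given $T>0$, for large $i$ the flow $\mu^i$ has no singular points with $0<t\leq T$, and $\Gamma\sim N_T^i$. Moreover, $N_T^i\to\sqrt{1+1/T}\,\Gamma$ in $C^\infty_{loc}$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\Gamma$ is embedded and asymptotically conical, there is a $c>0$ so that any $x,x'\in\Gamma$ with $|x-x'|\leq c(2+|x|+|x'|)$ are joined in $\Gamma$ by a path of length at most $2|x-x'|$. Use the bound on the gradient of $\ff_i-\xx$ for such pairs, and the bound on its size for all other pairs. This shows that $\ff_i-\xx$ is $\epsilon_i$-Lipschitz for the Euclidean distance, with $\epsilon_i\to0$. By Kirszbraun's theorem, $\ff_i$ extends to a map $\Psi_i$ to which \eqref{BiLipEqn} applies, and $\Psi_i(0)\to0$. This gives the entropy bound. The maps $x\mapsto\rho\Psi_i(x/\rho)$ carry $\rho\Gamma$ to $\rho\Sigma^i$, converge locally uniformly to the identity, and have bi-Lipschitz constants tending to $1$. This proves (1). In particular, Lemma \ref{MonotoneLem} applies for large $i$.

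Let $\epsilon_*$ be the constant in White's regularity theorem \cite{WhiteReg}. Near $x$, at scales much smaller than $1+|x|$, the hypersurface $\Gamma$ is empty or a single almost flat sheet, and its entropy is finite. Together with \eqref{BiLipEqn}, this gives a $c_0>0$ so that, for large $i$,
$$
F_{x,t}[\Sigma^i]<1+\epsilon_*\quad\mbox{whenever }0<t\leq c_0(1+|x|^2).
$$
By the monotonicity formula and \cite{WhiteReg}, $\mu^i$ has no singular points in this region, and $|A|^2\leq c_1/t$ for $0<t\leq c_0/2$ with $c_1=c_1(n)$. This proves (2) with $R_0=c_0^{-1/2}$.

By Lemma \ref{UniqueLem}, any subsequential limit of the $\mu^i$ has the form $\sqrt{1+t}\,\Gamma'$ for $t>0$, where $\Gamma'$ is a union of components of $\Gamma$. By Lemmas \ref{UniqueLem} and \ref{MonotoneLem}(1), each $\mu^i$ agrees for a short time with the classical flow of $\Sigma^i$. The curvature bound then shows that, for $t\leq c_0/2$, every point of $\Sigma^i$ lies within $2\sqrt{nc_1t}$ of $M_t^i$. Hence $\Gamma'=\Gamma$, and $\mu^i$ converges to $\sqrt{1+t}\,\Gamma$ smoothly on compact subsets of $\set{t>0}$.

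The set $\set{c_0(1+|x|^2)\leq t\leq T}$ is compact. So, for large $i$, there are no singular points with $0<t\leq T$. Linear interpolation between $\xx$ and $\ff_i$ shows that $\Gamma\sim\Sigma^i$, and the given collar is one for the cone of $\Sigma^i$. By Lemma \ref{MonotoneLem}(1), the family $(1+t)^{-1/2}M_t^i$, $0\leq t\leq T$, followed by a dilation, shows that $\Sigma^i\sim N_T^i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{FlowProp}]
The entropy bound follows from Lemma \ref{EarlyLem}(1).

\emph{Step 1: Choice of the tips.} Let $p_1,\ldots,p_J$ be a maximal, possibly empty, collection of $\epsilon_0$-neck points of $\cC$ in $\bar{B}_{R_0}$ for which the sets $V_{p_j}$ are pairwise disjoint. It is finite because $V_p$ contains the unit ball about $p$ when $|p|\geq40\varrho$. Apply Proposition \ref{TipProp} to the flow $\sqrt{t}\,\Gamma$, whose initial measure is $\cC$. For each $j$, either $\Gamma$ misses $U_{p_j}$ or $\Gamma$ has a tip at $p_j$. Call $j$ \emph{active} in the second case. The tip is then graphical by Proposition \ref{GraphicalProp}.

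By Lemma \ref{EarlyLem}(1), if $T$ and $i$ are large, then
\begin{equation} \label{NearConeEqn}
d(\rho\Sigma^i-p,\cC-p)<\min\set{\delta_n,\epsilon_0}\quad\mbox{for all }0<\rho\leq5T^{-1/2}\mbox{ and }|p|\leq R_0.
\end{equation}
So Proposition \ref{TipProp} applies to $\mu^i$ at each $p_j$. By Lemma \ref{EarlyLem}(3), if we take first $T$ and then $i$ large, $N_T^i$ is as close to $\Gamma$ as we like in $C^1$ near the sets $U_{p_j}$. Then $\mu^i$ satisfies alternative (b) for the active $j$ and alternative (a) for the others. Moreover, the tips of $N_T^i$ are graphical, because being an embedding of a compact manifold with boundary is a $C^1$ open condition. Fix such $T$ and $i$, and drop the index $i$.

Letting $\rho\to0$ in \eqref{NearConeEqn} shows that Proposition \ref{TipProp} also applies to the flow $\sqrt{t}\,\Sigma_\infty$. If $j$ is active, then $\Sigma_\infty=\lim N_t$ meets $U_{p_j}$. So $\Sigma_\infty$ has a tip at $p_j$, and it is graphical by Proposition \ref{GraphicalProp}.

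Put $N_\infty=\Sigma_\infty$. For $T\leq t\leq\infty$, let $\hat{N}_t$ be obtained by capping $N_t$ at $p_j$ for every active $j$. This is well defined since the $V_{p_j}$ are disjoint. Lemmas \ref{EarlyLem}(3) and \ref{CapLem} give
\begin{equation} \label{EndsEqn}
\Gamma\sim N_T\sim\hat{N}_T\quad\mbox{and}\quad\hat{N}_\infty\sim\Sigma_\infty.
\end{equation}
By Lemma \ref{MonotoneLem}(1), the sets $\hat{N}_t$ are graphical beyond a common radius. Let $Q$, $V$ and $U$ be the unions of the sets $Q_{p_j}$, $V_{p_j}$ and $U_{p_j}$ over the active $j$.

\emph{Step 2: Neck singularities lie in $Q$.} Suppose $(\sqrt{t}\,q,t)$ is a neck singularity. By Lemma \ref{EarlyLem}, $t>T$ and $|q|\leq R_0$. The parabolic rescaling of the flow by $\rho=t^{-1/2}$ starts at $\rho\Sigma$ and has a neck singularity at $(q,1)$. By \eqref{NearConeEqn} and Proposition \ref{NeckProp}, $q$ is an $\epsilon_0$-neck point of $\cC$. By maximality, $V_q$ meets some $V_{p_j}$, and so $q\in U_{p_j}$ by Lemma \ref{OverlapLem}. As $q\in N_t$, the index $j$ is active. As the point is singular, alternative (b) forces $q\in Q_{p_j}$.

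\emph{Step 3: All singularities lie in $Q$.} Let $X$ be the set of pairs $(q,t)$ with $t\geq T$ and $q\notin Q$ for which $(\sqrt{t}\,q,t)$ is singular. For such a pair, $|q|\leq R_0$ and $q\notin U$. Since $Q\subset\mathrm{int}\,U$, the set $X$ is closed. If it is not empty, it therefore contains a pair $(q,t_1)$ with $t_1$ least, and $t_1>T$. For $T\leq t<t_1$ the flow is regular at all points corresponding to $N_t\setminus Q$. So, on this interval, the $\hat{N}_t$ form a continuous family of smooth hypersurfaces. By \eqref{EndsEqn} and Lemma \ref{IsotopyLem}, they are diffeomorphic to $\Gamma$ and have no compact components.

By Step 2 and Lemma \ref{MonotoneLem}(3), the singularity at $(\sqrt{t_1}\,q,t_1)$ is spherical. So there are times $t<t_1$, arbitrarily close to $t_1$, at which $N_t$ has a component that is a sphere in an arbitrarily small neighborhood of $q$. As $q\notin V$, this sphere is also a component of $\hat{N}_t$. This contradiction shows that $X$ is empty.

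Thus $\set{\hat{N}_t}_{T\leq t<\infty}$ is a continuous family of smooth hypersurfaces. By Lemma \ref{MonotoneLem}(2), it converges to $\hat{N}_\infty$ in $C^\infty_{loc}$. Hence $\hat{N}_T\sim\hat{N}_\infty$, and \eqref{EndsEqn} gives $\Gamma\sim\Sigma_\infty$.
\end{proof}

\section{Deformation to a generic cone} \label{GenericSec}
In this section we move an arbitrary self-expander, stable or not, to a stable one with a generic cone.

\begin{prop} \label{GenericProp}
Let $\cC$ be a $C^2$-regular cone with $\lambda[\cC]<\Lambda_n^{\delta_n}$, and fix a collar for it. There are generic cones $\cC_i$, with $\lambda[\cC_i]<\Lambda_n^{\delta_n}$ and links converging to that of $\cC$ in $C^2$, that have the following property. If $\Gamma$ is a $C^2$-asymptotically conical self-expander with cone $\cC$, then for all large $i$ there is a stable $\Gamma^i\in\cE(\cC_i)$ with $\Gamma\sim\Gamma^i$.
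\end{prop}

The corresponding step in \cite[Section 7]{BW} uses the Banach manifold of self-expanders. We instead intersect $\Omega(\Gamma)$ with an expander mean-convex end and round off the corner. Smoothings of this kind are familiar; one is used in \cite{BCW}.

Choose a function $a$ on $\Real^{n+1}\setminus\set{0}$ that is $C^2$ and homogeneous of degree one, has $\cC$ as a regular zero set, and is negative precisely on the cone over the chosen domain in $\Sph^n$.

\begin{lem} \label{GluingLem}
Let $a_i>a$ be $C^{4,\alpha}$ functions, homogeneous of degree one, with $a_i\to a$ in $C^2(\Sph^n)$. Let $\Gamma$ be a $C^2$-asymptotically conical self-expander with cone $\cC$. For large $i$ there are admissible hypersurfaces $\Sigma^i=\ff_i(\Gamma)$, with cones $\set{a_i=0}$, so that $\EE_{\Sigma^i}$ is nowhere zero and $\Vert\ff_i-\xx\Vert_1\to0$.
\end{lem}

\begin{proof}
Let $b$ be the signed distance to $\Gamma$ that is negative in $\Omega(\Gamma)$. It is smooth, with $|D^2b|=O(r^{-1})$, in a tubular neighborhood of $\Gamma$ of fixed width. By \eqref{DecayEqn}, there is an $m_0>0$ with
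\begin{equation} \label{SidesEqn}
a\leq m_0/r\mbox{ on }\set{b\leq0}\quad\mbox{and}\quad a\geq-m_0/r\mbox{ on }\set{b\geq0}.
\end{equation}
Fix a smooth convex $\psi$ with $\psi(z)=0$ for $z\leq-1$ and $\psi(z)=z$ for $z\geq1$. We will choose a constant $m\geq2m_0$, then take $i$ large, and then take $\eta>0$ small depending on $i$. Set
$$
b_i=a_i-\frac mr,\qquad g=b+\eta\,\psi\left(\frac{b_i-b}\eta\right),\qquad S^i=\set{g=0},
$$
where $g=b$ near the origin. As $\max\set{b,b_i}\leq g\leq\max\set{b,b_i}+\eta$, we have
\begin{equation} \label{MaxEqn}
-\eta\leq\max\set{b,b_i}\leq0\quad\mbox{on }S^i.
\end{equation}
Near a point of $S^i$ with $b<-2\eta$ we therefore have $g=b_i$, and near one with $b_i<-2\eta$ we have $g=b$. In particular, $g$ is $C^{4,\alpha}$ near $S^i$.

\emph{Step 1: The shape of $S^i$.} Let $\gamma_i=\max_{\Sph^n}(a_i-a)$ and $R_i=(m_0/2\gamma_i)^{1/2}$, so that $R_i\to\infty$. By \eqref{SidesEqn}, on $\set{b\leq0}\cap B_{R_i}$ we have
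$$
b_i\leq\gamma_ir-\frac{m_0}r\leq-\frac{m_0}{2R_i}<-2\eta.
$$
So $S^i=\Gamma$ in $B_{R_i}$. Since $\min_{\Sph^n}(a_i-a)>0$, \eqref{SidesEqn} also gives a radius $R_i'$, independent of $\eta$, with $b_i>0$ on $\set{b\geq-1}\setminus B_{R_i'}$. So $S^i=\set{b_i=0}$ outside $B_{R_i'}$.

In the rest of this step, $o(1)$ refers to $i\to\infty$ and is uniform on $S^i\setminus B_{R_i}$. There, \eqref{SidesEqn} and \eqref{MaxEqn} give $a/r=o(1)$. Moreover, $\nabla b_i=\nabla a+o(1)$, and $\nabla b=\nabla a/|\nabla a|+o(1)$ at points with $|b|\leq2\eta$. Writing $\beta=\psi'((b_i-b)/\eta)\in[0,1]$, we have
\begin{equation} \label{GradEqn}
\nabla g=(1-\beta)\nabla b+\beta\nabla b_i,
\end{equation}
where the first term is omitted if $\beta=1$. Hence $\nabla g\neq0$ and $\nabla g/|\nabla g|=\nabla a/|\nabla a|+o(1)$.

Consider a fiber $z\mapsto r\Phi(\theta,z)$ of the collar with $r\geq R_i$. At a fixed small angular distance on either side of $\cC$, the function $g$ has the sign of $a$. It crosses zero only transversally and always in the same direction, so it does so exactly once. Thus $S^i$ is graphical beyond $R_i$. Its graph function, like that of $\Gamma$, is within $o(1)$ of $w$ in the scale-invariant $C^1$ norm on $\set{r\geq R_i}$. Moving along the fibers gives a parametrization of $S^i$ by $\Gamma$ that converges to $\xx$ in $\Vert\cdot\Vert_1$.

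\emph{Step 2: The sign of $\EE$.} At a point of $S^i$ with tangent plane $P$ and normal $\nn=\nabla g/|\nabla g|$, write $\mathcal{P}\phi=\tr_PD^2\phi+\frac12\xx\cdot\nabla\phi$. Then
$$
\mathcal{P}g=|\nabla g|\left(H_{S^i}+\tfrac12\xx\cdot\nn\right).
$$
We claim that $\mathcal{P}g\geq0$, with strict inequality where $\beta>0$. By \eqref{GradEqn} and the convexity of $\psi$,
$$
\mathcal{P}g\geq(1-\beta)\mathcal{P}b+\beta\,\mathcal{P}b_i.
$$
Where $\beta=0$, the point lies on $\Gamma$ and $P$ is tangent to $\Gamma$, so $\mathcal{P}b=0$. Elsewhere $r\geq R_i$, and we may assume $R_i^2\geq m$. Below, $c$ denotes constants independent of $m$, $i$ and $\eta$. We have $|\nabla b_i|\leq c$, $|D^2b_i|\leq c/r$ and $\xx\cdot\nabla b_i=b_i+2m/r$. So
$$
\mathcal{P}b_i\geq\frac{m-c}r+\frac{b_i}2.
$$
Where $\beta=1$ we have $b_i=g=0$, and the claim holds if $m>c$.

Suppose $0<\beta<1$. Then $r\leq R_i'$ and $|b_i|\leq2\eta$. By convexity, $\psi(z)\leq(z+1)\psi'(z)$, and so $|b|=\eta\psi\leq2\eta\beta$. The function $\Delta b+\frac12\xx\cdot\nabla b$ vanishes on $\Gamma$. So at our point it is at least $-c_i|b|$, where $c_i$ depends on $R_i'$ but not on $\eta$. By \eqref{GradEqn}, the angle between $P$ and $(\nabla b)^\perp$ is at most $c\beta$, so $|\tr_PD^2b-\Delta b|\leq c\beta/r$. Altogether,
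$$
\mathcal{P}g\geq\beta\left(\frac{m-2c}r-(2c_i+1)\eta\right).
$$
This is positive if $m>2c$ and $\eta$ is small, and the claim follows.

\emph{Step 3: Smoothing.} Let $S_t$ be the classical mean curvature flow of $S^i$. It exists for a short time, and is embedded with bounded curvature \cite[Theorem 4.2]{EHInvent}. The function $E=2(1+t)H+\xx\cdot\nn$ solves $\partial_tE=\Delta E+|A|^2E$ by \cite[Proposition 4]{Smoczyk}, and grows at most linearly. At $t=0$ it is non-negative, and it is positive far out on each component. By the maximum principle of Ecker and Huisken \cite{EHAnn} and the strong maximum principle, $E>0$ for $t>0$.

So $\Sigma^i=(1+t_i)^{-1/2}S_{t_i}$ is smooth and $\EE_{\Sigma^i}$ is nowhere zero, for any small $t_i>0$. The end $\set{a_i=m/r}$ of $S^i$ lies within $O(r^{-1})$ of $\set{a_i=0}$ and satisfies scale-invariant $C^{3,\alpha}$ bounds. Both properties persist under the flow by \cite[Lemma 5.3]{BW}, which has no entropy hypothesis. Hence $\Sigma^i$ is $C^3$-asymptotically conical with cone $\set{a_i=0}$. Finally, if $t_i\to0$ fast enough, then $\Sigma^i$ still has a parametrization $\ff_i$ with $\Vert\ff_i-\xx\Vert_1\to0$.
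\end{proof}

\begin{proof}[Proof of Proposition \ref{GenericProp}]
Approximate $a$ in $C^2(\Sph^n)$ by smooth homogeneous functions that are strictly larger than $a$. By \eqref{BiLipEqn}, their zero sets eventually have entropy less than $\Lambda_n^{\delta_n}$. By Theorem \ref{BWThm}(1), a further small perturbation gives functions $a_i$ as in Lemma \ref{GluingLem} for which $\cC_i=\set{a_i=0}$ is generic and $\lambda[\cC_i]<\Lambda_n^{\delta_n}$. These cones do not depend on $\Gamma$. Apply Proposition \ref{FlowProp} to the hypersurfaces of Lemma \ref{GluingLem} and put $\Gamma^i=\Sigma^i_\infty$. It is stable by Lemma \ref{MonotoneLem}(2).
\end{proof}

\section{Deformation of unstable self-expanders} \label{UnstableSec}
We now extend \cite[Theorem 6.1]{BW} to our range of entropies. The initial perturbation is the one used there.

\begin{prop} \label{UnstableProp}
Let $\cC$ be a $C^{4,\alpha}$-regular cone with $\lambda[\cC]<\Lambda_n^{\delta_n}$, and fix a collar for it. Let $\Gamma,\Sigma\in\cE(\cC)$, with $\Gamma$ stable and $\Gamma\preceq\Sigma$. Then there is a stable $\Sigma'\in\cE(\cC)$ with $\Sigma'\sim\Sigma$ and $\Gamma\preceq\Sigma'\preceq\Sigma$. The same holds with the order reversed.
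\end{prop}

\begin{proof}
By symmetry we need only prove the first statement. By induction it suffices, when $\Sigma$ has an unstable component $S$, to find $\Sigma'\sim\Sigma$ in $\cE(\cC)$ that has fewer unstable components and satisfies $\Gamma\preceq\Sigma'\preceq\Sigma$.

Let $\nn$ point out of $\Omega(\Sigma)$, and let $K_S$ be the closed side of $S$ into which $-\nn$ points. Take $f$ and $\kappa$ from Theorem \ref{BWThm}(6). The Harnack inequality and interior estimates on balls of radius comparable to $(1+r)^{-1}$ give $|\nabla^jf|\leq c_j(1+r)^jf$. So, for small $\epsilon>0$, the normal graph $S^\epsilon$ of $-\epsilon f$ over $S$ is $C^3$-asymptotically conical. On it,
$$
H+\tfrac12\xx\cdot\nn=\epsilon\kappa f+O\left(\epsilon^2(1+r)^5f^2\right)>0.
$$
Thus $(\Sigma\setminus S)\cup S^\epsilon$ is admissible, and $\EE_{S^\epsilon}$ points into the closed side $K\subset K_S$ of $S^\epsilon$.

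By the strong maximum principle, a component of $\Sigma$ that meets $\Gamma$ is a component of $\Gamma$ and so is stable. Hence $S$ misses the closure of $\Omega(\Gamma)$. Let $W$ be the component of $\Real^{n+1}\setminus\Gamma$ that contains $S$; it is disjoint from $\Omega(\Gamma)$. Apply Theorem \ref{BWThm}(5) to $\Sigma$ and $\Gamma$ with their common components removed. Given the decay of $f$, it shows that the closed layer between $S$ and $S^\epsilon$ lies in $W$ when $\epsilon$ is small. So $K'=K_S\setminus W$ is a closed subset of $\mathrm{int}\,K$ whose boundary is a union of components of $\Gamma$. We choose the monotone flow so that $K'\subseteq K(\tau)$ for all $\tau$.

By Proposition \ref{FlowProp}, for some small $\epsilon$ the limit
$$
\Sigma'=(\Sigma\setminus S)\cup S_\infty\in\cE(\cC)
$$
satisfies $\Sigma'\sim\Sigma$. Here $S_\infty$ is stable and is the boundary of $K_\infty=\bigcap_\tau K(\tau)$. So $\Sigma'$ has fewer unstable components than $\Sigma$.

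It remains to check the order. Up to a null set, the symmetric difference of $\Omega(\Sigma)$ and $\Omega(\Sigma')$ is the open set $G=\mathrm{int}\,K_S\setminus K_\infty$. Its boundary is $S\cup S_\infty$, and far from the origin it lies within $o(r)$ of the cone of $S$. Any other component of $\Sigma$ misses $\partial G$ and has an end outside $G$, so it misses $G$. Also, each component of $G$ borders on $S$. Otherwise it would be a component of $\Real^{n+1}\setminus S_\infty$, and each of these contains the part of an open cone outside a ball. Hence $G\subseteq\Omega(\Sigma)$, and so $\Sigma'\preceq\Sigma$. Finally, $K'\subseteq K_\infty$ gives $G\subseteq W$. So $G$ misses $\Omega(\Gamma)$ and $\Gamma\preceq\Sigma'$.
\end{proof}

\section{Proof of main theorems} \label{ProofSec}
With Propositions \ref{GenericProp} and \ref{UnstableProp} available, we conclude along the lines of \cite[Section 8]{BW}.

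\begin{proof}[Proof of Theorems \ref{MainThm} and \ref{AuxThm}]
Let $\delta_n$ be as in Section \ref{FlowSec}; it depends only on $n$. Let $\cC$ be a $C^k$-regular cone with $\lambda[\cC]<\Lambda_n^{\delta_n}$, and let $\Gamma_1$ and $\Gamma_2$ be $C^k$-asymptotically conical self-expanders with cone $\cC$. Fix a collar for $\cC$. By Lemma \ref{IsotopyLem}, it is enough to show that $\Gamma_1\sim\Gamma_2$.

Proposition \ref{GenericProp} gives a generic cone $\cC'$, which has the same collar and satisfies $\lambda[\cC']<\Lambda_n^{\delta_n}$, and stable $\Gamma_1',\Gamma_2'\in\cE(\cC')$ with $\Gamma_j\sim\Gamma_j'$. By Theorem \ref{BWThm}(2) and (3), the stable elements of $\cE(\cC')$ form a finite partially ordered set with a greatest element. Each $\Gamma_j'$ is joined to the greatest element by a chain in which no stable self-expander lies strictly between consecutive members. So it suffices to show that $\Gamma_-\sim\Gamma_+$ for two such consecutive members $\Gamma_-\preceq\Gamma_+$.

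Both are strictly stable. By Theorem \ref{BWThm}(4), there is a $\Sigma\in\cE(\cC')$ strictly between them. Proposition \ref{UnstableProp} gives stable $\Sigma_\pm\in\cE(\cC')$ with $\Sigma_\pm\sim\Sigma$ and
$$
\Gamma_-\preceq\Sigma_-\preceq\Sigma\preceq\Sigma_+\preceq\Gamma_+.
$$
As $\Sigma\neq\Gamma_\pm$, we have $\Sigma_-\neq\Gamma_+$ and $\Sigma_+\neq\Gamma_-$. Therefore $\Sigma_-=\Gamma_-$ and $\Sigma_+=\Gamma_+$, and so $\Gamma_-\sim\Sigma\sim\Gamma_+$.
\end{proof}

\end{document}
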